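\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{\mathcal C}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\begin{document}
\title[Non-shellable links and duals]{Shellable Spheres with Non-Shellable Links and Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a shellable simplicial complex, all vertex links are shellable.
A problem from Ziegler's \emph{Lectures on Polytopes} asks whether the same
holds for polytopal complexes.

We show that it does up to dimension three, and that it fails in every higher
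dimension, even for spheres. One counterexample is a $4$-ball made of
$21$ simplices and three cyclic polytopes.

The passage from balls to spheres uses knotted $4$-cycles to control the order
of an arbitrary shelling. The same knots show that shellability of spheres is
not preserved by duality: for every $d\ge3$ there is a shellable simplicial
$d$-sphere whose dual cell complex is not shellable, and not even constructible.
\end{abstract}

\maketitle

\section{Introduction}

The boundary complex of a convex polytope is shellable, by the theorem of
Bruggesser \& Mani~\cite{BrM}. So is the link of each of its vertices, and so is
its dual complex. For simplicial complexes the statement about links needs no
convexity: any shelling restricts to a shelling of every link, and many
inductive proofs depend on this. When the facets are general polytopes, one facet
of the complex contributes several facets to the link, and a shelling does not
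say how to order them. This leads to a question of Ziegler
\cite[Problem~8.4]{Z1}:

\smallskip
{\it Is the link of every vertex in a shellable polytopal complex shellable?}
\smallskip

Courdurier \cite{Co} answered the companion question for stars positively, and
also studied links under additional hypotheses. To our knowledge the question
for links has remained open. The statement about duals raises a second question:

\smallskip
{\it Is the dual cell complex of every shellable sphere shellable?}
\smallskip

This is the case of spheres in the problem of Bj\"orner \& Wachs \cite{BW}
whether the dual of a CL-shellable poset is CL-shellable. For general posets a
negative answer is due to Lacina \& Stadnyk~\cite{LS}; we know of no earlier
answer for face posets of spheres.%
\footnote{The problem number in \cite{Z1} and the results of \cite{Co,LS} are
quoted from memory. In particular, we have not compared the hypotheses of
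\cite{Co} with our examples. No proof below depends on these two papers.}

We begin with what is true: links are always constructible, they are shellable
if the complex has dimension at most~$3$, and vertex decomposable $3$-spheres have
shellable duals (Section~\ref{sec:positive}).

Our main result is that \emph{both questions have negative answers}, the first
exactly in dimensions $d\ge4$, the second exactly in dimensions $d\ge3$.
We isolate the obstructions in Section~\ref{sec:obstruction}. The simplest one
gives a shellable $4$-ball with $18$ vertices and a non-shellable link, which can
be checked by hand (Section~\ref{sec:ball}). The other two concern knotted
$4$-cycles, and give spheres as counterexamples to both questions
(Section~\ref{sec:spheres}).

Knots with few edges were used against shellability of spheres by
Lickorish~\cite{Li}, Hachimori \& Ziegler~\cite{HZ} and Ehrenborg \&
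Hachimori~\cite{EH}, and knots through few cells by Armentrout~\cite{Ar}.
A single knotted $4$-cycle is no obstruction~\cite{HZ}. The idea of playing
several such borderline knots against each other is due to Benedetti \&
Menara~\cite{BeM}, who also found the first constructible sphere that is not
shellable.

\section{Links, duals, and shellings}

All complexes are finite, and all cells, arcs and maps are piecewise linear.
A \emph{polytopal complex} is a collection of convex polytopes in some $\R^N$,
closed under taking faces, any two of which meet in a common face. For a vertex
$v$ of such a complex $\C$, the \emph{link} $\lk(v,\C)$ consists of the faces that
do not contain~$v$, but lie in a face that does.

A simplicial sphere $S$ has a \emph{dual cell complex} $S^*$, with the opposite
face lattice. Its facets are the stars $D(z)$ of the vertices $z$ of $S$ in the
barycentric subdivision of~$S$.

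\begin{definition}
Every non-empty $0$-dimensional complex is shellable and constructible. Let $\C$
be a pure regular cell complex of dimension $d\ge1$.

A \emph{shelling} of $\C$ is an ordering $F_1,\ldots,F_s$ of its facets such that
$\partial F_1$ is shellable and, for $j>1$, the intersection
$F_j\cap(F_1\cup\dots\cup F_{j-1})$ is a non-empty initial segment of a shelling
of~$\partial F_j$.

The complex $\C$ is \emph{constructible} if it is a single cell with constructible
boundary, or the union of two constructible $d$-complexes that meet in a
constructible $(d-1)$-complex.
\end{definition}

Shellable complexes are constructible. In a $2$-ball or $2$-sphere, every partial
shelling extends to a shelling; see \cite{DK,Z2}. A \emph{shelling step} is the
addition of a simplex that meets the complex built so far in a non-empty union of
its facets.

We use the following standard facts \cite[Lecture~8]{Z1}. Let
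$\sigma_1,\ldots,\sigma_N$ be a shelling of a simplicial ball or sphere $M$, and
put $B_k=\sigma_1\cup\dots\cup\sigma_k$.
\begin{itemize}
\item[(S1)] The shelling restricts to a shelling of every link. Each $B_k$ is a
ball, unless $k=N$ and $M$ is a sphere.
\item[(S2)] Let $B_k$ be a ball, and let $\rho_k$ be the intersection of the
facets of $\sigma_k$ that lie in $B_{k-1}$, with $\rho_1=\sigma_1$. The faces that
are interior to $B_k$, but not to $B_{k-1}$, are the faces of $\sigma_k$ that
contain~$\rho_k$.
\item[(S3)] Consequently, $\sigma_k$ meets
$\partial M\cup\sigma_{k+1}\cup\dots\cup\sigma_N$ in the union of its other
facets. Thus a shellable ball can be built from its boundary by shelling steps,
and the reverse of a shelling of a sphere is a shelling.
\end{itemize}
We also need an observation about cones.
\begin{itemize}
\item[(S4)] Let $H$ be a non-empty initial segment of a shelling of a simplicial
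sphere~$J$. If the cone $z*J$ is glued to a complex along $H$, then it can be added
by shelling steps.
\end{itemize}
Indeed, take the facets $\tau$ of $J$ in order. The first simplex $z*\tau$ is glued
along~$\tau$. Each later one is glued along the cone over the intersection of
$\tau$ with its predecessors, and in addition along $\tau$ if $\tau\in H$.

\section{Positive results}\label{sec:positive}

The results of this section show where not to look for counterexamples.

\begin{prop}\label{prop:positive}
Let $v$ be a vertex of a shellable polytopal $d$-complex $\C$, $d\ge1$. Then
$\lk(v,\C)$ is constructible. If $d\le3$, then it is shellable.
\end{prop}

\begin{proof}
The case $d=1$ is trivial. Let $F_1,\ldots,F_s$ be the facets that contain $v$,
in shelling order, and let $A_j$ consist of the faces of $F_j$ that miss~$v$.
Then $\lk(v,\C)=A_1\cup\dots\cup A_s$. Each $A_j$ is a shellable $(d-1)$-ball,
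since $\partial F_j$ has a line shelling in which the facets at $v$ come
last~\cite{BrM}.

For $j>1$ let $E_j$ be the intersection of $F_j$ with all earlier facets of~$\C$.
This is a shellable $(d-1)$-complex. Its faces that contain $v$ are the faces at
$v$ of the polytopes $F_i\cap F_j$, $i<j$. Hence
\[
A_j\cap(A_1\cup\dots\cup A_{j-1})\ =\ \lk(v,E_j),
\]
and constructibility follows by induction on~$d$.

For $d=2$ the link is a connected graph, and so it is shellable. For $d=3$ the
complex $E_j$ is a disk or a sphere. Thus $\lk(v,E_j)$ is a path in the boundary
of the disk $A_j$, or all of this boundary. Attach a cone over it to~$A_j$. The
result is a disk or a sphere, so a shelling of the cone extends over~$A_j$. In
this order the polygons of $A_j$ continue any shelling of
$A_1\cup\dots\cup A_{j-1}$.
\end{proof}

The dual of a sphere is shellable in dimension at most~$2$, and for boundaries of
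polytopes. Here is one more class.

\begin{prop}
The dual of a vertex decomposable $3$-sphere $S$ is shellable.
\end{prop}

\begin{proof}
The vertices can be deleted one by one, down to a single tetrahedron, so that the
link of each vertex at the time of its deletion is a disk or a $2$-sphere. Then
delete the last four vertices; their links are simplices. For each vertex $z$ but
the last, $D(z)$ meets the cells of the later vertices in a regular neighborhood
of this link in $\partial D(z)$, that is, in a disk or in all of $\partial D(z)$.
So the reverse order is a shelling of~$S^*$.
\end{proof}

\section{The obstructions}\label{sec:obstruction}

Our first obstruction is a form of the classical argument for balls from which
no tetrahedron can be removed; see \cite{Z2} for its history.

\begin{lemma}\label{lemma:last}
Let $L$ be a simplicial $3$-ball in which every tetrahedron has at most one
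boundary triangle. Suppose that $L$ is a subcomplex of a shellable simplicial
$3$-ball or $3$-sphere~$M$, and let $\sigma$ be the last tetrahedron of $L$ in a
shelling of~$M$. Then $\sigma$ has a vertex $z$ that is interior to $M$ and lies in
no later tetrahedron of~$M$.
\end{lemma}

\begin{proof}
Choose $z$ so that the three triangles of $\sigma$ at $z$ are interior to~$L$. They
lie in earlier tetrahedra. Thus, in the induced shelling of $\lk(z,M)$, the
triangle opposite to $z$ in $\sigma$ is glued along all three of its edges. By (S1)
this link is a sphere, and the triangle is its last one.
\end{proof}

Now let $S$ be a simplicial $3$-sphere. A cycle $K$ in its graph is \emph{knotted}
if $\pi_1(S\sm K)$ is not cyclic. (This agrees with the usual notion.)

\begin{prop}\label{prop:dual}
If $S^*$ is constructible, then at most one of the three $4$-cycles on any four
pairwise adjacent vertices of $S$ is knotted.
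\end{prop}

\begin{proof}
For a set $Z$ of vertices write $D(Z)=\bigcup_{z\in Z}D(z)$. A construction of
$S^*$ splits the vertex set of $S$ recursively into singletons. At each split
$Z=Z_1\sqcup Z_2$, the intersection $D(Z_1)\cap D(Z_2)$ is a connected $2$-complex.

Intersect all the sets $Z$ with the four given vertices. Any two of these traces
are nested or disjoint. So the traces of size two belong to a single perfect
matching of the four vertices. Two of the three $4$-cycles contain this matching;
let $K$ be either of them. Then $K\cap D(Z)$ is empty or connected, for every set
$Z$ in the recursion.

We show by induction that $\pi_1(D(Z)\sm K)$ is trivial if $K$ misses $D(Z)$, and
is generated by a meridian of $K$ otherwise. For a singleton, $D(z)\sm K$ is a
ball, or it retracts to a $2$-sphere with two punctures. At a split, $K$ meets
$D(Z_1)\cap D(Z_2)$ only in centers of $2$-cells, whose removal leaves it
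connected. By van Kampen's theorem, the groups of the two parts generate the
group of the union. This settles the case where $K$ misses one part. If $K$ meets
both, then it crosses their intersection, because $K\cap D(Z)$ is connected.
A meridian around a crossing point generates the groups of both parts.

For the full vertex set we obtain that $\pi_1(S\sm K)$ is cyclic.
\end{proof}

For the third obstruction, fix a shelling $\sigma_1,\ldots,\sigma_N$ of~$S$. For
$1\le k<N$ it cuts $S$ into two shellable balls, $B_k$ and
$B'_k=\sigma_{k+1}\cup\dots\cup\sigma_N$. The next lemma is close to the theorem
of \cite{HZ} that constructible balls have no knotted spanning arcs with two
edges. Our paths may run in the boundary, so we give a direct proof.

\begin{lemma}\label{lemma:split}
If a $4$-cycle $K$ is the union of a two-edge path in $B_k$ and a two-edge path
in~$B'_k$, then it is not knotted.
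\end{lemma}

\begin{proof}
For a connected set $U\sse S\sm K$ and $p\in U$, let $\pi(U,p)$ be the image of
$\pi_1(U,p)$ in $\pi_1(S\sm K,p)$. For a face $\rho$, let $N_\rho$ be its open star
with $K$ removed. If $\rho$ is not a face of~$K$, then $N_\rho$ is contractible.
If $z$ is a vertex of an edge $e$ of $K$, then $N_e$ and $N_z$ are homotopy circles,
and the inclusion $N_e\sse N_z$ is a homotopy equivalence. Hence
\begin{equation}\label{eq:star}
\pi(N_e,p)=\pi(N_z,p)\quad\text{is cyclic, for } p\in N_e.
\end{equation}
For $j\le k$ let $U_j$ be the interior of $B_j$ with $K$ removed. At most two edges
of $K$ are interior to $B_j$, and if there are two, then they are adjacent.

\medskip
\noindent{\em Claim. }
If no edge of $K$ is interior to $B_j$, then $\pi(U_j,p)$ is trivial. Otherwise
$\pi(U_j,p)=\pi(N_z,p)$ for every vertex $z$ of such an edge and every
$p\in N_z\cap U_j$.
\smallskip

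The set $N_z\cap U_j$ is connected, since the link of $z$ in $B_j$ is a disk or a
sphere. By this and~\eqref{eq:star}, it suffices to prove the equality for one
choice of $z$ and~$p$. We use induction on $j$, the case $j=1$ being clear. By
(S2), $U_j=U_{j-1}\cup N_{\rho_j}$. The intersection of these two sets is
$N_{\rho_j}\sm\sigma_j$, which is connected. For a point $p$ in it, $\pi(U_j,p)$ is
therefore generated by $\pi(U_{j-1},p)$ and $\pi(N_{\rho_j},p)$.

If $\rho_j$ is not a face of $K$, then neither the group nor the set of interior
edges of $K$ changes. So let $\rho_j$ be a face of~$K$; every edge of $K$ that
contains it is interior to~$B_j$. If no edge of $K$ is interior to $B_{j-1}$, then
$\pi(U_j,p)=\pi(N_{\rho_j},p)$, as required. If an edge $e$ of $K$ is interior to
$B_{j-1}$, then $e$ and $\rho_j$ have a common vertex~$z$. By induction
$\pi(N_{\rho_j},p)\sse\pi(N_z,p)=\pi(U_{j-1},p)$, so the group does not change.
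This proves the Claim.

\medskip
The Claim carries over from $U_k$ to the manifold with boundary $B_k\sm K$. By (S3)
it also holds for $B'_k\sm K$. Let $\Sigma=B_k\cap B'_k$. If $K\sse\Sigma$, then $K$
bounds a disk. Otherwise $\Sigma\sm K$ is connected, and for $p\in\Sigma\sm K$ the
group $\pi_1(S\sm K,p)$ is generated by the cyclic groups $\pi(B_k\sm K,p)$ and
$\pi(B'_k\sm K,p)$.

We are done unless each of the two balls has an edge of $K$ in its interior. If two
such edges, one for each ball, share a vertex $z$, take $p\in N_z\cap\Sigma$. Then
both groups equal $\pi(N_z,p)$. In the remaining case the two edges are opposite,
and they are joined by an edge $g$ of $K$ that lies in~$\Sigma$. Take
$p\in N_g\cap\Sigma$. By \eqref{eq:star}, both groups equal $\pi(N_g,p)$.
\end{proof}

For an edge $e$, let $\first(e)<\last(e)$ be the indices of the first and the last
tetrahedron that contain it. Write
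\[
e\prec f\qquad\text{if}\qquad \last(e)\le\first(f).
\]
This is a strict partial order, which is reversed if the shelling is reversed.
Benedetti \& Menara \cite{BeM} show that the numbers $\first(e)$ go alternately up
and down along any knot whose length is twice its bridge number. For $4$-cycles
we need the following stronger statement.

\begin{prop}\label{prop:alternate}
Let $e_1,e_2,e_3,e_4$ be the consecutive edges of a knotted $4$-cycle. Then either
$e_1,e_3\prec e_2,e_4$ or $e_2,e_4\prec e_1,e_3$.
\end{prop}

\begin{proof}
An edge $e$ lies in $B_k$ if $\first(e)\le k$, and in $B'_k$ if $k<\last(e)$.

Suppose that $e_1$ and $e_2$ are incomparable. Then for
$k=\max\{\first(e_1),\first(e_2)\}$ they lie in both balls. If $e_3$ and $e_4$ lie in
a common ball, split the cycle as $e_1e_2\,|\,e_3e_4$. If not, split it as
$e_2e_3\,|\,e_4e_1$. Either split contradicts Lemma~\ref{lemma:split}.

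Suppose that $e_1\prec e_2\prec e_3$, and take $k=\first(e_2)$. Then
$e_1,e_2\in B_k$ and $e_2,e_3\in B'_k$. If $e_4\in B_k$, split the cycle as
$e_4e_1\,|\,e_2e_3$, and otherwise as $e_1e_2\,|\,e_3e_4$. This is again a
contradiction.

By symmetry, any two consecutive edges are comparable, and no three consecutive
edges are monotone. So the order alternates.
\end{proof}

\section{A counterexample}\label{sec:ball}

Our building block is the cyclic $4$-polytope $F$ with vertices $1,\ldots,6,v$, in
this order. By Gale's evenness criterion it has the following $14$ facets. Read
from left to right, they form a shelling; below each facet is its minimal new face.
\[
\begin{array}{cccc|cccc}
123v&126v&156v&456v&145v&134v&346v&236v\\
\emptyset&6&5&4&14&34&36&236
\end{array}
\]
\[
\begin{array}{cccccc}
1234&1245&3456&2345&1256&2356\\
24&25&35&235&256&2356
\end{array}
\]
The last six facets form the $3$-ball $A$ of all faces that miss~$v$. Its boundary
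is the union of two triangulated hexagons,
\[
H=\{123,\ 126,\ 156,\ 456\}\qquad\text{and}\qquad
H'=\{145,\ 134,\ 346,\ 236\}.
\]
Their common boundary consists of the \emph{inner path} $3,1,5,4$ and the
\emph{outer path} $3,2,6,4$. From the lists we read off:
\begin{enumerate}
\item[(1)] $v*H$ is an initial segment of a shelling of $\partial F$.
\item[(2)] No tetrahedron of $A$ contains two triangles of $H'$.
\item[(3)] No triangle of $H$ contains two edges of the outer path.
\end{enumerate}

Take three copies $F_1,F_2,F_3$ of $F$, with subcomplexes $A_i,H_i,H'_i$. Identify
the three copies of~$v$, and identify the vertex $4$ of $F_i$ with the vertex $3$ of
$F_{i+1}$, for $i\in\Z/3$. The inner paths then form a $9$-cycle. The cone over this
cycle from a new vertex $w$, together with $H_1,H_2,H_3$, is a disk $\Delta$ with
$21$ triangles. It is bounded by the three outer paths. With one more vertex~$u$,
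put
\[
\C_0\ =\ (v*u*\Delta)\ \cup\ F_1\cup F_2\cup F_3 .
\]

To realize $\C_0$, place $v$ and the nine vertices with labels $1,2,3,4$ at
affinely independent points. Any five vertices of $F$ are affinely independent,
so this determines affine copies $F_1,F_2,F_3$ of~$F$. The affine hulls of any two
meet in the line spanned by a common edge. Thus $F_1\cup F_2\cup F_3$ is a
polytopal complex, and so is its join with any simplex. The complex $\C_0$ is a
subcomplex of its join with the edge~$uw$.

\begin{thm}\label{thm:ball}
The complex $\C_0$ is a shellable polytopal $4$-ball with $18$ vertices and $24$
facets. The link of $v$ in it is not shellable.
\end{thm}

\begin{proof}
Order the $21$ simplices by a shelling of $\Delta$, and then add $F_1,F_2,F_3$. The
polytope $F_i$ meets its predecessors in the $3$-ball $v*H_i$, which lies in their
boundary. So $\C_0$ is a ball, and by (1) the order is a shelling.

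The link of $v$ is the simplicial $3$-ball
\[
L\ =\ (u*\Delta)\ \cup\ A_1\cup A_2\cup A_3 .
\]
Its boundary consists of $u*\partial\Delta$, the nine triangles of $\Delta$ at $w$,
and $H'_1,H'_2,H'_3$. It contains all $17$ vertices of~$L$. Every tetrahedron of $L$
has at most one boundary triangle: for $A_i$ this is (2), for $u*H_i$ it is (3), and
a tetrahedron at the edge $uw$ has only the triangle opposite to~$u$. If $L$ were
shellable, then Lemma~\ref{lemma:last} with $M=L$ would give an interior vertex.
\end{proof}

\section{Spheres}\label{sec:spheres}

To apply the other two obstructions, we must be able to insert edges along
prescribed curves, using only shelling steps. For a $3$-ball $W\subset S^3$ with
boundary $\Sigma$, fix an exterior collar $\Sigma\times[0,\infty)$. The words
``over'', ``above'' and ``below'' refer to this collar.

\begin{lemma}\label{lemma:insert}
Let $W$ be a simplicial $3$-ball, and let $V\subset\Sigma=\partial W$ be finite. Let
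$\gamma_1,\ldots,\gamma_m$ be arcs in $\Sigma$ that meet $V$ exactly in their
endpoints. Assume that no two of them have the same pair of endpoints, and that
none joins two adjacent vertices of~$W$. Then $W$ extends by shelling steps to a
simplicial $3$-sphere $S$ with edges $e_1,\ldots,e_m$ such that:
\begin{enumerate}
\item[(a)] Every face of $S$ that is not in $W$ has a vertex outside $W$, or is one
of the~$e_i$.
\item[(b)] Over each point of $V$ there is a distinguished vertex of $S$, which is
the point itself if that is a vertex of~$W$. The edge $e_i$ joins two of these
vertices, and is the graph of a function over~$\gamma_i$.
\item[(c)] For $1\le i<m$ there is a function $\Sigma\to[0,\infty)$, positive except
at vertices of $W$, whose graph $\Sigma_i$ contains the distinguished vertices. The
open edges $e_1,\ldots,e_i$ lie strictly below $\Sigma_i$, and the open edges
$e_{i+1},\ldots,e_m$ lie strictly above it.
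\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge the ball in stages. Its boundary will always be the graph of a function
on~$\Sigma$, and we identify it with $\Sigma$ by projection.

Let $G$ be a disk in the current boundary triangulation. Let $G'$ be another
triangulation of this disk that agrees with $G$ on the boundary. We require that
the interior vertices of $G'$ are new, and that no interior face of $G'$ has the
vertex set of an existing face. Raise the function over the interior of the disk,
triangulate the raised part as $G'$, and fill the ball in between by a cone
$z*(G\cup G')$ with a new apex. We say that $G$ has been \emph{replaced} by~$G'$.
The $2$-sphere $G\cup G'$ has a shelling that starts with $G$, so by (S4) a
replacement consists of shelling steps. For $i=1,\ldots,m$ we do the following.

\smallskip
\emph{Step 1: Subdivide.} Choose a thin disk $G_i$ around $\gamma_i$ that meets $V$
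only in the endpoints of $\gamma_i$, and whose boundary meets $\gamma_i$ exactly in
these endpoints. Let $T$ be the current boundary triangulation. Take a subdivision
of $T$ in which $G_i$ and $V$ are subcomplexes, and let $T'$ be its barycentric
subdivision. We pass from $T$ to $T'$ in three rounds.
\begin{itemize}
\item Replace each triangle $\tau$ of $T$ by a cone $z_\tau*\partial\tau$.
\item For each edge $e$ of $T$, with triangles $\tau$ and $\tau'$, replace the
suspension of $e$ with apexes $z_\tau,z_{\tau'}$ by the suspension of the
path~$T'|_e$.
\item For each $\tau$, replace $z_\tau*T'|_{\partial\tau}$ by $T'|_\tau$.
\end{itemize}
In each replacement, every interior face of the new disk has a new vertex. The
vertices of $T$ stay where they are, and the function increases everywhere else.
All points of $V$ are now vertices, and no edge between two of them has been
created.

\smallskip
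\emph{Step 2: Insert the edge.} Replace $T'|_{G_i}$ by the triangulation in which
$\gamma_i$ is a single edge $e_i$, and each of the two halves of $G_i$ is a cone from
a new vertex. This is allowed, since the endpoints of $e_i$ are not yet adjacent.

\smallskip
Finally add a cone over the boundary, again by (S4). Properties (a) and (b) hold by
construction. For $\Sigma_i$ take the boundary just before $e_{i+1}$ is inserted.
\end{proof}

The arcs will be those of two-bridge knots. View the $2$-sphere as the quotient of
$\R^2$ by the group generated by the reflections in the points of~$\Z^2$. Let
$a,b,c,d$ be the images of $(0,0),(1,1),(1,0),(0,1)$. The horizontal sides of the
unit square give arcs $\gamma_{ac},\gamma_{bd}$, and the vertical sides give arcs
$\gamma_{ad},\gamma_{bc}$. The segments from $(0,0)$ to $(3,5)$ and from $(1,0)$ to
$(4,5)$ give arcs $\gamma_{ab},\gamma_{cd}$. These last two are embedded and
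disjoint, since an element of $SL_2(\Z)$ takes them to the horizontal pair.

Let this sphere cut $S^3$ into two balls. Push $\gamma_{ab},\gamma_{cd}$ into one
ball, and a pair of opposite sides into the other. The double cover branched along
the resulting knot is a union of two solid tori along $\R^2/2\Z^2$, and the
directions of the arcs are the directions of their meridians
\cite[Chapter~12]{BZ}. So its first homology is $\Z/3$ for the vertical pair, and
$\Z/5$ for the horizontal pair. In particular, neither knot has a cyclic group. The
first one is a trefoil.

\begin{thm}\label{thm:dual}
In every dimension at least $3$ there is a shellable simplicial sphere whose dual
cell complex is not constructible, and hence not shellable.
\end{thm}

\begin{proof}
Let $W$ be a tetrahedron. Identify its boundary with the sphere above, so that none
of $a,b,c,d$ is a vertex. Apply Lemma~\ref{lemma:insert} to $V=\{a,b,c,d\}$ and the
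six arcs, starting with $\gamma_{ab}$ and~$\gamma_{cd}$. We get a shellable
$3$-sphere $S$ in which $a,b,c,d$ are pairwise adjacent vertices. By (b) and (c),
the sphere $\Sigma_2$ exhibits the $4$-cycles $abcd$ and $abdc$ as the two knots
just described. By Proposition~\ref{prop:dual}, $S^*$ is not constructible.

The suspension of $S$ is shellable, and its dual has a facet with boundary~$S^*$.
In a constructible complex every facet has a constructible boundary. So repeated
suspension gives all higher dimensions.
\end{proof}

A regular cell complex is shellable if and only if its face poset, with a bottom
and a top element added, is dual CL-shellable \cite{BW,Bj}. This yields:

\begin{cor}
There is an Eulerian lattice of rank $5$, the face lattice of a simplicial
$3$-sphere, that is dual CL-shellable but not CL-shellable.
\end{cor}

We return to the ball $L$ of Section~\ref{sec:ball}. A shelling of a sphere that
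contains $L$ need not build $L$ first, so we use knots to restrict it.

\begin{prop}\label{prop:sphere}
The ball $L$ extends by shelling steps to a simplicial $3$-sphere $S$ that is not
shellable, and that contains $L$ as an induced subcomplex.
\end{prop}

\begin{proof}
Let $X$ consist of $u$ and the six vertices with labels $2$ or $5$, and let $Y$
consist of the other vertices of~$L$. Every tetrahedron of $L$ meets both $X$
and~$Y$. Call an edge of $L$ \emph{mixed} if it joins $X$ to~$Y$. The mixed edges
connect the four vertices of each tetrahedron, and hence all vertices of~$L$.

Choose small round disks $N_c$ and $N_d$ around $c$ and $d$ that miss
$\gamma_{ab}$. Identify $\partial L$ with our model sphere so that $X$ lies inside
$N_c$ and $Y$ lies inside~$N_d$. Put $V=X\cup Y\cup\{a,b\}$. For $x\in X$, take an arc
$\gamma_x$ that follows $\gamma_{bc}$ from $b$ to $N_c$, and continues inside $N_c$
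to~$x$, avoiding the other points of~$X$. For $y\in Y$, define $\gamma_y$ in the same
way from $\gamma_{ad}$ and~$N_d$.

Apply Lemma~\ref{lemma:insert} to $\gamma_{ab}$, followed by all the arcs $\gamma_x$
and~$\gamma_y$. The resulting sphere $S$ has edges $ab$, $f_x=xb$ for $x\in X$, and
$f_y=ya$ for $y\in Y$. Since $a$ and $b$ are not vertices of $L$, property (a) shows
that $L$ is induced.

\medskip
\noindent{\em Claim 1. }
For every mixed edge $xy$, the $4$-cycle $abxy$ is knotted.
\smallskip

A homeomorphism supported in $N_c\cup N_d$ takes $\gamma_x,\gamma_y$ to
$\gamma_{bc},\gamma_{ad}$, so we may assume that these are the same arcs. Then the
part of the cycle outside $\Sigma_1$ is the vertical pair of arcs, pushed outwards.
Inside $\Sigma_1$, the edge $ab$ is parallel to $\gamma_{ab}$, along a vertical disk
in the collar that misses~$L$. Removing a small neighborhood of this disk from the
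inner ball leaves a ball in which $xy$ is a spanning arc. A pushed-in copy of
$\gamma_{cd}$ is an unknotted spanning arc of the same ball, with the same
endpoints. Up to isotopy, the two arcs differ at most by a local knot. Thus the
cycle has the trefoil as a connected summand, and its group is not cyclic.

\medskip
\noindent{\em Claim 2. }
The sphere $S$ is not shellable.
\smallskip

Suppose that it has a shelling. By Proposition~\ref{prop:alternate}, every mixed
edge $xy$ satisfies
\[
ab,\,xy\ \prec\ f_x,f_y\qquad\text{or}\qquad f_x,f_y\ \prec\ ab,\,xy .
\]
Two mixed edges with a common vertex $z$ must choose the same alternative, since
both compare $ab$ with~$f_z$. By connectivity, all mixed edges choose the same one.
Reversing the shelling if necessary, we may assume that it is the first.

Let $\sigma_k$ be the last tetrahedron of~$L$. By Lemma~\ref{lemma:last} it has a
vertex $z$ that lies in no later tetrahedron. But $\sigma_k$ contains a mixed edge
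$e$ at $z$, and
\[
k\ \le\ \last(e)\ \le\ \first(f_z)\ <\ \last(f_z).
\]
So a later tetrahedron contains $f_z$, and hence~$z$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:link}
In every dimension at least $4$ there is a shellable polytopal sphere with a vertex
whose link is not shellable. In dimension $4$, all but three of its facets are
simplices.
\end{thm}

\begin{proof}
Let $S$ be the sphere of Proposition~\ref{prop:sphere}. Add to $\C_0$ the simplices
$v*\sigma$, for the tetrahedra $\sigma$ of $S$ outside $L$, in the order of the
shelling steps. Such a tetrahedron meets $A_i$ only in $\partial A_i$, and
$v*\partial A_i\sse\partial F_i$. Hence $v*\sigma$ is glued along the cone over the
triangles along which $\sigma$ is glued. We obtain a shellable $4$-ball $\C_1$ with
\[
\lk(v,\C_1)\ =\ \partial\C_1\ =\ S .
\]

Take a second copy of $\C_1$, with a new vertex $v'$ in place of~$v$. In it, replace
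each of the three cyclic polytopes by a cone over its boundary. By (1) and (S4) this
gives a shellable simplicial $4$-ball $\C_2$ with boundary~$S$, in which every
interior face has an interior vertex. By (S3) we can add $\C_2$ to $\C_1$ by
shelling steps. Thus $\C=\C_1\cup\C_2$ is a shellable $4$-sphere, and
$\lk(v,\C)=S$ is not shellable.

It remains to realize~$\C$. The complex $S$ is induced in $\C_2$, and $L$ is induced
in~$S$. Moreover, deleting $u$ and $w$ from a simplex of $L$ leaves a face of one
of the~$A_i$. So for each simplex of $\C$, the vertices that belong to
$F_1\cup F_2\cup F_3$ span a face of one of the~$F_i$. Therefore $\C$ is a
subcomplex of the join of $F_1\cup F_2\cup F_3$ with the simplex on all other
vertices, and this is a polytopal complex.

For higher dimensions, suspend. The suspension of a shellable polytopal complex is
shellable: take the upper pyramids in shelling order, and then the lower ones. The
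link of $v$ is replaced by its suspension. That is a simplicial sphere which has
the old link as a vertex link, so by (S1) it is not shellable.
\end{proof}

\section{Remarks}

All facets of our $4$-dimensional examples are simplicial polytopes, so this
assumption alone does not make links shellable. By
Proposition~\ref{prop:positive}, the sphere of Proposition~\ref{prop:sphere} is
constructible. It is thus a further example of the kind found in~\cite{BeM}.

We have made no attempt to keep the spheres small. How few vertices can a
shellable $3$-sphere with a non-shellable dual have?

Our polytopal complexes lie in spaces of high dimension. Can a shellable
subdivision of a convex polytope in $\R^4$ have a non-shellable link?

\newcommand\reference[3]{{\sc #1\ \it #2\ \rm#3}}

\end{document}
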